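\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eo}{\mathbf{E}}
\newcommand{\Pu}{\mathrm{P}}
\newcommand{\Eu}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}

\title[Site recurrence on unimodular graphs]{A short proof of site recurrence for coalescing random walk on unimodular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foxall, Hutchcroft and Junge proved that coalescing random walk is site recurrent on every unimodular random rooted graph of finite expected degree. We give a short, self-contained proof that does not use the voter model. It consists of a two-particle estimate and the Cauchy--Schwarz inequality. It also gives an explicit bound, in terms of the expected degree alone, on the probability that the root stays vacant during a given time interval.
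\end{abstract}

\maketitle

\section{Introduction}

In \emph{coalescing random walk} (CRW), every vertex of a connected, locally finite graph initially holds a particle. A particle crosses each edge incident to its position at rate one. Particles move independently until they meet, and together from then on. The process is \emph{site recurrent} if, almost surely, every vertex is occupied at arbitrarily large times.

Site recurrence was established on $\Z^d$ by Griffeath \cite{griffeath}. Benjamini, Foxall, Gurel-Gurevich, Junge and Kesten \cite{crw} treated bounded degree graphs and Galton--Watson trees with exponential offspring tails. Foxall, Hutchcroft and Junge \cite{fhj} then proved it for all unimodular random rooted graphs of finite expected degree. These include Cayley graphs, clusters of translation-invariant percolation on $\Z^d$, and unimodular Galton--Watson trees of finite mean degree. For certain unimodular graphs of bounded degree, the asymptotic particle density was later found by Hermon, Li, Yao and Zhang \cite{hlyz}.

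The purpose of this note is to simplify the proof of the theorem of \cite{fhj}. That proof has two parts. The first bounds the second moment of a cluster in the dual voter model. It uses a size-biasing identity, a coupling built around a distinguished particle, supermartingale arguments, and the stationarity of the graph seen from the walker. The second transfers the bound to almost every fixed graph along a subsequence of times, deduces that the expected occupation time is infinite, and appeals to a recurrence criterion from \cite{crw}.

We keep the idea of a second moment bound and replace both parts. The bound is obtained by summing over the time and place at which two particles meet. Recurrence then follows from one application of Cauchy--Schwarz, with no passage to a fixed graph and no recurrence criterion. Apart from the definition of unimodularity, we need only basic facts about Markov chains.

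\subsection*{Definitions and theorem statement}

A random rooted graph $(G,\rho)$, with vertex set $V$, is \emph{unimodular} \cite{aldous_lyons} if it obeys the \emph{mass-transport principle}
\begin{equation}\label{eq:mtp}
\Eo\sum_{v\in V}F(G,\rho,v)=\Eo\sum_{v\in V}F(G,v,\rho)
\end{equation}
for every non-negative Borel function $F$ of isomorphism classes of doubly rooted graphs. Here $\Eo$ averages over $(G,\rho)$. We write $\Pu$ and $\Eu$ for probability and expectation given $(G,\rho)$, and $\P$ and $\E$ when both the graph and the process are random.

We construct CRW in the usual way. Each directed edge $(u,v)$ carries an independent rate one Poisson process of \emph{arrows}, and at the time of an arrow all particles at $u$ move to $v$. In our setting no particle makes infinitely many jumps in finite time, as we check in Lemma \ref{lem:jumps}. Let $\xi_t^x$ be the position at time $t$ of the particle started at $x$, and let
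\[
N_t=|\{x\in V\colon \xi_t^x=\rho\}|.
\]
Thus the root is occupied at time $t$ exactly when $N_t>0$.

\begin{theorem}[Foxall, Hutchcroft and Junge]\label{thm:main}
Let $(G,\rho)$ be a unimodular random rooted graph with $\Eo\deg(\rho)<\infty$. Then CRW on $G$ is site recurrent. In fact, $\P$-almost surely, every vertex is occupied at infinitely many integer times.
\end{theorem}

For the rest of the paper, $(G,\rho)$ is as in the theorem and $D\in(0,\infty)$ is an upper bound for $\Eo\deg(\rho)$. We need the first two moments of $N_t$.

\begin{proposition}\label{prop:main}
For every $t\ge0$ we have $\Eu N_t=1$ almost surely, and $\E N_t^2\le 1+2Dt$.
\end{proposition}

In voter model language these statements are \cite[Lemma 6 and Proposition 2]{fhj}. We prove them directly in Section \ref{sec:moments}.

The deduction of the theorem is short, so it comes first. It compares CRW with a copy restarted from the fully occupied state, an idea used in \cite[Proposition 1]{crw}, following Arratia \cite{arratia}. In \cite{crw} the restart takes place at the first visit after a given time. We restart at deterministic times and argue as in a last-exit decomposition, which lets us average over the graph immediately. A last-exit decomposition is also behind the work of Hutchcroft and Peres \cite{hp} on collisions of two walks.

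\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t>0$ and an integer $n\ge1$. For each $k\in\{0,\dots,n\}$, drop a fresh particle on every vertex at time $kt$ and let these particles follow the arrows. Let $A_k$ be the event that none of them is at $\rho$ at any of the times $(k+1)t,\dots,(k+n)t$. In particular,
\[
A_0=\{N_t=N_{2t}=\dots=N_{nt}=0\}.
\]
Set $B_k=A_k\cap\{N_{kt}>0\}$. We make two observations.
\begin{enumerate}[label=(\roman*)]
\item The events $B_0,\dots,B_n$ are disjoint. Indeed, from time $kt$ on, every original particle travels with one of the particles dropped at that time. So on $A_k$ we have $N_{\ell t}=0$ whenever $k<\ell\le n$.
\item Given $(G,\rho)$, the event $A_k$ depends only on arrows after time $kt$, so it is independent of $N_{kt}$. Also $\Pu(A_k)=\Pu(A_0)$, by time homogeneity.
\end{enumerate}
By (ii) and $\Eu N_{kt}=1$, we have $\P(A_0)=\E[N_{kt}\1(A_k)]=\E[N_{kt}\1(B_k)]$. Cauchy--Schwarz and Proposition \ref{prop:main} give
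\[
\P(A_0)^2\le \E[N_{kt}^2]\,\P(B_k)\le(1+2Dkt)\,\P(B_k).
\]
Dividing by $1+2Dkt$, summing over $k$ and using (i), we obtain
\begin{equation}\label{eq:key}
\P(N_t=N_{2t}=\dots=N_{nt}=0)^2\;\sum_{k=0}^n\frac1{1+2Dkt}\le1.
\end{equation}
The sum diverges as $n\to\infty$, so almost surely $\rho$ is occupied at some positive multiple of $t$. Taking $t=1,2,3,\dots$ shows that it is almost surely occupied at infinitely many integer times.

The passage to other vertices is standard (compare \cite[Lemma 2.3]{aldous_lyons}). Call a vertex \emph{bad} if, with positive $\Pu$-probability, it is occupied at only finitely many integer times. The root is almost surely not bad. So for $F(G,x,y)=\1(y\text{ is bad})$ the right side of \eqref{eq:mtp} vanishes. The left side is the expected number of bad vertices, and hence almost surely there are none.
\end{proof}

Both corollaries in \cite{fhj} follow quickly. The first concerns the \emph{voter model}, in which the vertices begin with distinct opinions and each vertex copies each of its neighbors at rate one.

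\begin{corollary}
For almost every $(G,\rho)$, the initial opinion of $\rho$ has infinite expected lifetime.
\end{corollary}

\begin{proof}
By duality (see \cite[Section 2.1]{fhj}), this opinion is alive at time $t$ with probability $\Pu(N_t>0)$. Its expected lifetime is therefore at least $\sum_{k\ge1}\Pu(N_k>0)$. This series diverges almost surely, by Theorem \ref{thm:main} and the first Borel--Cantelli lemma.
\end{proof}

The second is a uniform version of the theorem. In \cite[Corollary 4]{fhj} it is obtained by compactness, with an unspecified rate that depends on a distribution dominating the degree. Here the rate is explicit and depends only on the mean.

\begin{corollary}
For all $0<t\le T<\infty$,
\[
\P\bigl(\rho\text{ is vacant throughout }[t,T]\bigr)\le\sqrt{\frac{2Dt}{\log(1+2DT)}}.
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:key} with $n=\lfloor T/t\rfloor$, and note that
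\[
\sum_{k=0}^n\frac1{1+2Dkt}\ge\int_0^{T/t}\frac{dx}{1+2Dtx}=\frac{\log(1+2DT)}{2Dt}.\qedhere
\]
\end{proof}

A finite connected graph with a uniformly chosen root is unimodular. So if such a graph has average degree at most $D$, the same expression bounds the expected fraction of its vertices that stay vacant throughout $[t,T]$.

\section{Establishing Proposition \ref{prop:main}}\label{sec:moments}

We bound the expected number of jumps of one particle, and then show that this quantity controls the second moment of $N_t$.

\subsection{The jumps of one particle}

Let $p_t(x,y)$ be the transition probabilities of a single particle, which for now is killed if it explodes. The kernel $p_t$ is the increasing limit of the kernels of the walk killed on leaving larger and larger balls. Each of these is the exponential of a finite symmetric matrix, so
\[
p_t(x,y)=p_t(y,x).
\]
A particle at $v$ jumps at rate $\deg(v)$. Given the graph, the expected number of jumps made by time $t$ by the particle started at $\rho$ is therefore
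\[
m_t=\int_0^t\sum_{v\in V}p_s(\rho,v)\deg(v)\,ds.
\]
The non-explosion statement below is known \cite[Corollary 4.4]{aldous_lyons}, but it comes with the estimate we need.

\begin{lemma}\label{lem:jumps}
We have $\Eo\, m_t\le Dt$ for all $t\ge0$. Almost surely, the walk on $G$ is non-explosive from every starting vertex.
\end{lemma}

\begin{proof}
Apply \eqref{eq:mtp} to $F(G,x,y)=p_s(x,y)\deg(y)$. Since $\sum_v p_s(v,\rho)=\sum_v p_s(\rho,v)\le1$, we get
\[
\Eo\sum_{v\in V}p_s(\rho,v)\deg(v)=\Eo\Bigl[\deg(\rho)\sum_{v\in V}p_s(v,\rho)\Bigr]\le D.
\]
Integrating over $s\in[0,t]$ proves the first claim. Hence, almost surely, $m_t<\infty$ for all $t$, and the walk from $\rho$ does not explode. That walk reaches any given vertex with positive probability, so the walk from that vertex does not explode either.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Moments of cluster sizes are commonly estimated by summing over tuples of walks; see for example \cite{hlyz}. The closest calculation to the one below that we know is that of Huo and Durrett \cite[Section 3.1]{hd}, who use pairs of walks and the symmetry of $p_t$ to get a linear bound in terms of the maximum degree. Keeping track of the vertex where the pair meets puts $m_t$ in place of the maximum degree bound.

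\begin{proof}[Proof of Proposition \ref{prop:main}]
Condition on $(G,\rho)$. By Lemma \ref{lem:jumps} we may assume that the walk is non-explosive, and then symmetry gives
\begin{equation}\label{eq:column}
\sum_{x\in V}p_s(x,v)=1\qquad\text{for all }v\in V\text{ and }s\ge0.
\end{equation}
In particular, $\Eu N_t=\sum_x p_t(x,\rho)=1$.

Fix distinct vertices $x$ and $y$, and let $\tau$ be the time at which the particles started there first meet. Before $\tau$ they use arrows on different directed edges, so they move as independent walks. After $\tau$ they never separate. Therefore
\[
\Pu(\xi_s^x=u,\ \xi_s^y=v)\le p_s(x,u)\,p_s(y,v)\qquad\text{for }u\ne v.
\]
To meet at $v$, one particle must be at $v$ while the other jumps there from a neighbor $u$, and that jump has rate one. Thus
\[
\Pu(\tau\in ds,\ \xi_\tau^x=v)\le\sum_{u\sim v}\bigl[p_s(x,u)p_s(y,v)+p_s(x,v)p_s(y,u)\bigr]\,ds.
\]
From time $\tau$ on, the pair moves as a single walk. By the strong Markov property,
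\[
\Pu(\xi_t^x=\xi_t^y=\rho)\le\int_0^t\sum_{v\in V}\sum_{u\sim v}\bigl[p_s(x,u)p_s(y,v)+p_s(x,v)p_s(y,u)\bigr]\,p_{t-s}(v,\rho)\,ds.
\]
Now sum over ordered pairs $x\ne y$. The left side sums to $\Eu[N_t(N_t-1)]$, and by \eqref{eq:column} the expression in square brackets sums to at most $2$. Hence
\[
\Eu[N_t(N_t-1)]\le2\int_0^t\sum_{v\in V}\deg(v)\,p_{t-s}(v,\rho)\,ds=2m_t.
\]
So $\Eu N_t^2\le1+2m_t$. Averaging over the graph and applying Lemma \ref{lem:jumps} gives $\E N_t^2\le1+2Dt$.
\end{proof}

\end{document}
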